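\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\Ae}{A^{\mathrm e}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\HH}{\mathbb{H}\mathrm{H}_{\bullet}}
\newcommand{\lotimes}{\otimes^{\mathbb L}}
\newcommand{\muk}[1]{\langle #1\rangle_{\mathsf{Mukai}}}
\newcommand{\shk}[1]{\langle #1\rangle_{\mathsf{Shk}}}
\newcommand{\cw}[1]{\langle #1\rangle_{\mathsf{CW}}}
\newcommand{\ser}[1]{\langle #1\rangle_{\mathsf{Serre}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbb{R}Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\perf}{\mathsf{perf}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
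\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Finite rank operators, Mukai and Auslander--Reiten]
{Finite rank operators, Mukai pairings and universal Auslander--Reiten triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two main theorems of Minamoto's paper on Serre duality and the Mukai pairing for smooth and proper dg-algebras. The first says that his Mukai pairing, Shklyarov's pairing and the C\u{a}ld\u{a}raru--Willerton pairing agree. We obtain it from two computations with a resolution of the diagonal bimodule. The second says that one triangle of bimodules, attached to a regular weight, induces all Auslander--Reiten triangles. We prove it without the first theorem and without the Hirzebruch--Riemann--Roch theorem, and we do not assume that the algebra is non-positive. The device common to both proofs is to replace an operator by a homotopic operator of finite rank and take its trace.
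\end{abstract}

\maketitle

\section{Introduction}

\subsection{Serre duality and Mukai pairing}

Let $A$ be a smooth and proper dg-algebra over a field $\kk$. Its Hochschild complex $\HH(A)$ carries an analogue of Mukai's pairing on the cohomology of a K3 surface, and there are three ways to define it. C\u{a}ld\u{a}raru and Willerton \cite{CW} use the Serre trace of the diagonal bimodule. Shklyarov \cite{Sh2} uses the functoriality of Hochschild homology. Minamoto \cite{Min} uses the duality between Hochschild homology and Hochschild cohomology. The definitions are recalled in Section \ref{sec:defs}.

\begin{theorem}[{\cite[Theorem 1.1]{Min}; Theorem \ref{thm:mukai} below}]\label{intro:mukai}
As morphisms $\HH(A)\otimes\HH(A)\to\kk$ in $\sfD(\kk)$,
\[
\muk{-,+}=\shk{-,+}=\cw{-,+}.
\]
\end{theorem}

The proof in \cite{Min} rests on six tensor formulas relating four dualities of bimodules \cite[Lemma 2.6]{Min}. Their compatibility comes from the uniqueness of adjoints in the Morita $2$-category, and the pairings are then compared by string diagrams. Here one explicit lemma (Lemma \ref{lem:inverse}) takes the place of this calculus.

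The idea is as follows. Shklyarov's pairing is a derived version of the trace of the operator $z\mapsto bza$ on $A$. To take the trace, one has to deform this family of operators to a family of finite rank. The isomorphism between $A$ and the product of the Serre bimodule with its inverse supplies such a family, and its trace is the formula defining $\muk{a,b}$. The comparison with $\cw{a,b}$ is a single substitution.

\subsection{Universal Auslander--Reiten triangle}

Put $A^{\vee}=\RHom_{\Ae}(A,\Ae)$, and let $v=\sum_i v_i[N_i]\in K_0(\perf A)\otimes_{\mathbb Z}\kk$. The Chern character $\sum_i v_i\ch_{N_i}\in\mathrm{HH}_0(A)$ corresponds to a morphism ${}^v\theta\colon A^\vee\to A$. Taking its cone gives an exact triangle of bimodules
\[
{}^v\mathsf{AR}\colon\quad A\longrightarrow{}^v\Xi\longrightarrow\Sigma A^\vee\xrightarrow{\ -\Sigma\,{}^v\theta\ }\Sigma A .
\]
For $M\in\perf A$ put ${}^v\chi(M)=\sum_i v_i\,\chi(\RHom_A(N_i,M))\in\kk$. The weight $v$ is \emph{regular} if ${}^v\chi(M)\neq0$ for all indecomposable $M$.

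\begin{theorem}[{cf.\ \cite[Theorem 1.2]{Min}; Theorem \ref{thm:AR} below}]\label{intro:AR}
If $v$ is regular, then ${}^v\mathsf{AR}\lotimes_AM$ is an Auslander--Reiten triangle for every indecomposable $M\in\perf A$.
\end{theorem}

In \cite{Min} the algebra is non-positive and the $N_i$ are indecomposable summands of $A$. The main ingredient is a trace formula. It is deduced there from Theorem \ref{intro:mukai}, the adjointness of the boundary--bulk and bulk--boundary maps, and the generalized Hirzebruch--Riemann--Roch theorem. We use none of these. The formula follows once the identity of $\RHom_A(N_i,M)$ is replaced by an operator of finite rank (Proposition \ref{prop:trace}).

\subsection{Related work}

For smooth projective varieties, the pairings of C\u{a}ld\u{a}raru--Willerton and Shklyarov were compared by Ramadoss \cite{Ram} and by Polishchuk \cite[Section 2]{Pol}. Shklyarov \cite{Sh1} proved that $A^\vee$ is inverse to the Serre bimodule and used this to construct a pairing of the same kind as Minamoto's. The interpretation of the pairing of \cite{Sh2} as a trace of left and right multiplications is also his; see \cite{She} for a formula on Hochschild chains. The maps $f$ and $g$ below are those of \cite[Corollary 2.9]{Min}, written on elements.

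The form of Serre duality used in Section \ref{sec:AR} is standard; see \cite{Sh1}, \cite[Lemma 4.1]{Ke2} and \cite[Section 2]{BD}. The trace formula and the universal triangle are due to Herschend and Minamoto \cite{HM} for path algebras and to Minamoto for dg-algebras. Our last step, from the trace formula to the triangle, is theirs and relies on an argument of Happel \cite{Hap}. Weighted traces of nilpotent endomorphisms are used in a similar way by Crawley-Boevey \cite[Theorem 3.3]{CB}. The contribution of this paper is the direct proof of Theorem \ref{thm:mukai} and of Proposition \ref{prop:trace}.

\subsection{Organization of the paper}

Section \ref{sec:dual} fixes models for the bimodules involved and proves Lemma \ref{lem:inverse}. Sections \ref{sec:mukai} and \ref{sec:AR} prove Theorems \ref{intro:mukai} and \ref{intro:AR}, and are independent of each other.

\subsection{Notations and conventions}

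The field $\kk$ is arbitrary. Throughout, $A$ is \emph{smooth} (perfect over $\Ae=A\otimes A^{\mathrm{op}}$) and \emph{proper} (its total cohomology is finite-dimensional). Modules are left dg-modules, and bimodules are dg-$\Ae$-modules. We write $\Hom$ and $\End$ for complexes of maps, $\otimes$ for $\otimes_\kk$, and $\D V=\Hom_\kk(V,\kk)$. Juxtaposition denotes the underived tensor product over $A$:
\[
XY=X\otimes_AY,\qquad X\otimes_{\Ae}Y=XY/[A,XY].
\]

We use the basic theory of h-projective resolutions and perfect modules \cite{Ke1}. Since $\kk$ is a field, an h-projective bimodule is h-projective on each side, and $XYZ$ is an h-projective bimodule whenever $X$ and $Z$ are. The products written below therefore compute derived tensor products.

Formulas with elements are subject to the Koszul rule. Each one abbreviates a composite of the given maps, module actions, evaluations and the symmetry of complexes, and only the signs produced by the symmetry are omitted. For example, ``$\tr(w\otimes\lambda)=\lambda(w)$'' means $\tr(w\otimes\lambda)=(-1)^{|w||\lambda|}\lambda(w)$. Our computations are identities between such composites, so they are valid in all degrees.

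\section{Hochschild homology and dual dg-bimodules}\label{sec:dual}

\subsection{Operators of finite rank}

For complexes $V$ and $W$, we regard $W\otimes\D V$ as the subcomplex of maps of finite rank in $\Hom_\kk(V,W)$. If $\mathrm H(V)$ is finite-dimensional, the inclusion
\begin{equation}\label{eq:finite}
W\otimes\D V\longrightarrow\Hom_\kk(V,W)
\end{equation}
is a quasi-isomorphism, because $V$ is homotopy equivalent to $\mathrm H(V)$. Evaluation defines the (super)trace $\tr\colon V\otimes\D V\to\kk$. By the K\"unneth formula, a chain map of finite rank has the same trace as the map it induces on cohomology.

\subsection{Hochschild homology complex}

Fix an h-projective bimodule resolution $P\to A$, $p\mapsto\bar p$. For a bimodule $X$ put $X_\natural=P\otimes_{\Ae}X$. Thus
\[
\HH(A)=A_\natural=P/[A,P].
\]
The two bimodule maps
\begin{equation}\label{eq:two}
PP\to P,\qquad q\otimes p\mapsto\bar qp\quad\text{and}\quad q\otimes p\mapsto q\bar p
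\end{equation}
are homotopic, since both represent $\id_A$. In particular it does not matter which factor of $A\lotimes_{\Ae}A$ is resolved (cf.\ \cite[Proposition 14.1]{VdB}).

\subsection{Dual dg-bimodules}

Let $S=\D A$ be the Serre bimodule. Let $T$ be an h-projective resolution of $\Hom_{\Ae}(P,A\otimes A)$, so that $T$ represents $A^\vee$. For $\tau\in T$ and $p\in P$ we write $\tau(p)=\tau'(p)\otimes\tau''(p)\in A\otimes A$, suppressing a finite sum. For $x,y,z\in A$ and $\xi\in S$ the rules of computation are
\begin{equation}\label{eq:rules}
\begin{gathered}
(x\xi y)(z)=\xi(yzx),\\
\tau(xpy)=x\tau'(p)\otimes\tau''(p)y,\qquad
(x\tau y)(p)=\tau'(p)y\otimes x\tau''(p).
\end{gathered}
\end{equation}
For every bimodule $X$ there are natural quasi-isomorphisms
\begin{align}
X\otimes_{\Ae}T&\longrightarrow\Hom_{\Ae}(P,X),
& x\otimes\tau&\longmapsto\big(p\mapsto\tau'(p)\,x\,\tau''(p)\big),\label{eq:coh}\\
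\theta\colon X_\natural&\longrightarrow\Hom_{\Ae}(T,X),
& p\otimes x&\longmapsto\big(\tau\mapsto\tau''(p)\,x\,\tau'(p)\big).\label{eq:hom}
\end{align}
These are the usual duality maps. They are quasi-isomorphisms with $\Ae$ in place of $P$, hence for every perfect h-projective bimodule. For $X=A$, an element $b\in\HH(A)$ gives the map $\theta_b\colon T\to A$, $\theta_b(\tau)=\tau''(b)\tau'(b)$.

By \eqref{eq:rules}, the following formulas define bimodule maps:
\begin{align*}
g\colon PST&\to A,& g(p\otimes\xi\otimes\tau)&=\tau'(p)\,\xi(\tau''(p)),\\
f\colon TSP&\to A,& f(\tau\otimes\xi\otimes p)&=\xi(\tau'(p))\,\tau''(p).
\end{align*}
Using $P\simeq A$, we also view them as morphisms $g\colon ST\to A$ and $f\colon TS\to A$ in $\sfD(\Ae)$.

\begin{lemma}\label{lem:inverse}
In $\sfD(\Ae)$, the morphisms $g$ and $f$ are invertible, and $g\otimes S=S\otimes f\colon STS\to S$.
\end{lemma}

\begin{proof}
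Give $A\otimes S\subset\End_\kk(A)$ the bimodule structure coming from the left module $A$. By \eqref{eq:coh} and \eqref{eq:finite}, the composite
\[
ST=(A\otimes S)\otimes_{\Ae}T\to\Hom_{\Ae}(P,A\otimes S)\to\Hom_{\Ae}(P,\End_\kk(A))=\Hom_A(P,A)
\]
is a quasi-isomorphism. It sends $\omega$ to $g(-\otimes\omega)$. So $g$ is a quasi-isomorphism $PST\to P\otimes_A\Hom_A(P,A)$ followed by evaluation. Under $A\simeq\Hom_A(P,A)$ the evaluation becomes the resolution $P\to A$. Hence $g$ is invertible. Exchanging left and right gives the same for $f$.

To $h\in\Hom_{\Ae}(PP,P)$ assign the bimodule map
\[
PSTSP\to S,\qquad
p\otimes\xi\otimes\tau\otimes\zeta\otimes q\longmapsto
\Big(z\mapsto(\zeta\otimes\xi)\big(\tau(h(qz\otimes p))\big)\Big).
\]
This assignment is a chain map. For the two homotopic maps \eqref{eq:two}, the values at $z$ are
\begin{align*}
\zeta(\bar qz\tau'(p))\,\xi(\tau''(p))&=\big(g(p\otimes\xi\otimes\tau)\,\zeta\,\bar q\big)(z),\\
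\zeta(\tau'(q))\,\xi(\tau''(q)z\bar p)&=\big(\bar p\,\xi\,f(\tau\otimes\zeta\otimes q)\big)(z).
\end{align*}
The first map represents $g\otimes S$ and the second represents $S\otimes f$.
\end{proof}

\section{Mukai pairing and Serre duality}\label{sec:mukai}

\subsection{The three Mukai pairings}\label{sec:defs}

A morphism in $\sfD(\kk)$ is determined by its effect on cohomology. So it suffices to describe and compare the pairings on homogeneous cocycles $a,b\in\HH(A)$.

Tensoring $\theta_b$ with $S$ on the left or on the right gives morphisms $l_b,r_b\colon A\to S$ of degree $|b|$ in $\sfD(\Ae)$, determined by
\[
l_b\circ g=S\otimes\theta_b,\qquad r_b\circ f=\theta_b\otimes S.
\]
We represent them by cocycles of $\Hom_{\Ae}(P,S)$ with the same names.

\subsubsection{Minamoto's pairing}
This is obtained by regarding $l_b$ as an element of $\Hom_{\Ae}(P,\D A)=\D\HH(A)$ \cite[Definition 3.9]{Min}:
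\begin{equation}\label{eq:defM}
\muk{a,b}=l_b(a)(1).
\end{equation}
The choice of side is discussed in Remark \ref{rem:side}.

\subsubsection{Shklyarov's pairing}
Let $B=\Ae$ act on the right of $A$ by $z\cdot(x\otimes y)=yzx$. As in \cite{PV,Min}, the pairing is the map $\HH(A)\otimes\HH(A)\cong\HH(B)\to\kk$ induced by the unit $B\to\End_\kk(A)\xleftarrow{\sim}A\otimes S$, followed by the counit $\tr$.

In our model, $P\otimes P$ is an h-projective resolution of the $B$-bimodule $B$. A map $\kappa\colon P\otimes P\to\End_\kk(A)$ is a $B$-bimodule map when
\[
\kappa(x_1qy_1\otimes x_2py_2)(z)=x_2\cdot\kappa(q\otimes p)(y_2zx_1)\cdot y_1,
\]
and the unit is $\kappa_0(q\otimes p)(z)=\bar pz\bar q$. Thus
\begin{equation}\label{eq:defS}
\shk{a,b}=\tr\kappa(a\otimes b),
\end{equation}
where $\kappa$ is any $B$-bimodule map homotopic to $\kappa_0$ whose values have finite rank. By \eqref{eq:finite}, such a map $P\otimes P\to A\otimes S$ exists and is unique up to homotopy.

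\subsubsection{The pairing of C\u{a}ld\u{a}raru--Willerton}
The Serre functor $\D B\lotimes_B-$ of $B$ sends $P$ to $(S\otimes S)\otimes_BP=SPS$. The Serre trace $\Tr\colon\Hom_{\Ae}(P,SPS)\to\kk$ is the morphism in $\sfD(\kk)$ given by the inverse of \eqref{eq:coh}, followed by the evaluation
\begin{equation}\label{eq:Tr}
\begin{split}
SPS\otimes_{\Ae}T&\longrightarrow\kk,\\
\zeta\otimes p\otimes\xi\otimes\tau&\longmapsto
\zeta(\tau'(p))\,\xi(\tau''(p))=\zeta\big(g(p\otimes\xi\otimes\tau)\big).
\end{split}
\end{equation}
The pairing of \cite{CW}, in the form used in \cite{Min}, is the trace of $l_b\otimes r_a\colon A\to S\lotimes_AS$:
\begin{equation}\label{eq:defC}
\cw{a,b}=\Tr(l_b\otimes r_a).
\end{equation}
In \eqref{eq:defM} and \eqref{eq:defC} the Koszul rule supplies the sign $(-1)^{|a||b|}$.

\subsection{Coincidence of the three Mukai pairings}

\begin{theorem}\label{thm:mukai}
We have $\shk{a,b}=\muk{a,b}=\cw{a,b}$.
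\end{theorem}

\begin{proof}
\emph{The first equality.}
Let $\eta\colon P\to ST$ represent $g^{-1}$. Then $(S\otimes\theta_b)\circ\eta$ represents $l_b$. Moreover $h=g\circ(P\otimes\eta)\colon PP\to A$ represents $\id_A$, so it is homotopic to $p\otimes q\mapsto\bar p\bar q$. Therefore
\[
\kappa(q\otimes p)(z):=h(pz\otimes q)
\]
is a $B$-bimodule map homotopic to $\kappa_0$; the same formula transports the homotopy. Writing $\eta(q)=\sum\xi\otimes\tau$, we have
\[
\kappa(q\otimes p)(z)=\sum\tau'(p)\,\xi(\tau''(p)z).
\]
This operator has finite rank, and its trace is $\sum\xi(\tau''(p)\tau'(p))$. Taking for $q$ and $p$ representatives of $a$ and $b$, we get
\[
\shk{a,b}=\sum\xi(\theta_b(\tau))=\sum\big(\xi\cdot\theta_b(\tau)\big)(1)=l_b(a)(1)=\muk{a,b}.
\]

\emph{The second equality.}
Lemma \ref{lem:inverse} gives
\[
\big(g\circ(r_a\otimes T)\big)\otimes S=(S\otimes f)\circ(r_a\otimes TS)=r_a\circ f=\theta_a\otimes S.
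\]
As $S$ is invertible, $g\circ(r_a\otimes T)=\theta_a$. In other words, the maps
\begin{equation}\label{eq:subst}
p_2\otimes p_3\otimes\tau\mapsto g(p_2\otimes r_a(p_3)\otimes\tau)
\quad\text{and}\quad
p_2\otimes p_3\otimes\tau\mapsto\bar p_2\bar p_3\,\theta_a(\tau)
\end{equation}
from $PPT$ to $A$ are homotopic.

Choose a cocycle $c=\sum p_1\otimes p_2\otimes p_3\otimes\tau$ in $PPP\otimes_{\Ae}T=P\otimes_{\Ae}PPT$ whose image $\delta\colon P\to PPP$ under \eqref{eq:coh} represents $\id_A$. Then $l_b\otimes r_a$ is represented by $(l_b\otimes P\otimes r_a)\circ\delta$, which is the image of $(l_b\otimes P\otimes r_a\otimes T)(c)$ under \eqref{eq:coh}. Hence
\begin{align*}
\cw{a,b}
&=\sum l_b(p_1)\big(g(p_2\otimes r_a(p_3)\otimes\tau)\big)&&\text{by \eqref{eq:Tr}}\\
&=\sum l_b(p_1)\big(\bar p_2\bar p_3\,\tau''(a)\tau'(a)\big)&&\text{by \eqref{eq:subst}}\\
&=l_b\Big(\sum\tau'(a)\,p_1\bar p_2\bar p_3\,\tau''(a)\Big)(1)&&\text{by \eqref{eq:rules}}.
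\end{align*}
In the second line the homotopy contributes nothing, because $c$ and $l_b$ are cocycles. The last line is $l_b(\pi\delta(a))(1)$, where $\pi(p_1\otimes p_2\otimes p_3)=p_1\bar p_2\bar p_3$. Since $\pi\delta$ is homotopic to $\id_P$, this equals $l_b(a)(1)=\muk{a,b}$.
\end{proof}

\begin{remark}\label{rem:side}
Tensoring with $S$ on the other side only exchanges the two arguments. Indeed, let $\eta'\colon P\to TS$ represent $f^{-1}$, and write $\eta'(q)=\sum\tau\otimes\xi$ for a representative $q$ of $b$. The first half of the proof, with left and right exchanged, gives
\[
\shk{a,b}=\sum\xi(\tau''(a)\tau'(a))=r_a(b)(1).
\]
The middle term is also what one gets by applying $(f^{-1})_\natural$ and \eqref{eq:coh} to $b$ and evaluating on $a$. This description and \eqref{eq:defM} are the two used in the proof of \cite[Theorem 3.23]{Min}, so both are covered.
\end{remark}

\section{Universal Auslander--Reiten triangle}\label{sec:AR}

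In this section $L$, $M$ and $N$ are perfect h-projective modules. As $A$ is proper, they and the $\Hom_A$-complexes between them have finite-dimensional total cohomology.

\subsection{Serre duality and Chern character}

Consider the maps
\begin{equation}\label{eq:serre}
\begin{split}
\Hom_A(TL,M)=\Hom_{\Ae}(T,\Hom_\kk(L,M))&\xleftarrow{\ \theta\ }\Hom_\kk(L,M)_\natural\\
&\longleftarrow(M\otimes\D L)_\natural\longrightarrow\D\Hom_A(M,L),
\end{split}
\end{equation}
where the last one sends $p\otimes m\otimes\lambda$ to $j\mapsto\lambda(j(\bar pm))$. The first two arrows are quasi-isomorphisms by \eqref{eq:hom} and \eqref{eq:finite}. The last is one for $M=A$, where it reads $\D L\otimes_AP\to\D L$, and hence for all perfect $M$. We obtain a perfect pairing $\ser{j,s}$ between morphisms $j\colon M\to L$ and $s\colon TL\to M$ in $\perf A$. Naturality in $L$ gives
\begin{equation}\label{eq:natural}
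\ser{j,\,s\circ(T\otimes h)}=\ser{hj,\,s}
\end{equation}
for $j\colon M\to L$, $h\colon L\to M$ and $s\colon TM\to M$.

Put $N^{\vartriangleleft}=\Hom_A(N,A)$. For $\phi\in N^\vartriangleleft$ and $m\in M$, let $\phi\cdot m\in\Hom_A(N,M)$ be the map $n\mapsto\phi(n)m$. As $N$ is perfect, the map $p\otimes n\otimes\phi\mapsto\phi\cdot\bar pn$ is a quasi-isomorphism $(N\otimes N^\vartriangleleft)_\natural\to\End_A(N)$. Choose a cocycle
\[
c_N=\sum p\otimes n\otimes\phi\quad\text{such that}\quad\iota=\sum\phi\cdot\bar pn\ \text{ is homotopic to }\id_N.
\]
The \emph{Chern character} $\ch_N$ is the class of $\ev_\natural(c_N)$, where $\ev\colon N\otimes N^\vartriangleleft\to A$ is evaluation (see \cite{PV} and \cite[Definition 3.17]{Min}). The morphism in the introduction is ${}^v\theta=\sum_iv_i\,\theta_{\ch_{N_i}}$.

\subsection{The trace formula}

\begin{proposition}[{cf.\ \cite[Corollary 3.28]{Min}}]\label{prop:trace}
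For every endomorphism $j$ of $M$ in $\perf A$,
\[
\ser{j,\ \theta_{\ch_N}\otimes M}=\tr\big(j\circ-\ \big|\ \mathrm H(\Hom_A(N,M))\big).
\]
\end{proposition}

\begin{proof}
Let $\rho\colon A\to\End_\kk(M)$ be the action. The map $\theta_{\ch_N}\otimes M$ is adjoint to $\rho\circ\theta_{\ch_N}$. By the naturality of $\theta$, it corresponds in \eqref{eq:serre} to $(\rho\circ\ev)_\natural(c_N)\in\End_\kk(M)_\natural$. To continue along \eqref{eq:serre}, we deform $\rho\circ\ev$ to a map whose values have finite rank.

Put $V=\Hom_A(N,M)$. Each $e\in\End_\kk(V)$ defines a bimodule map
\[
\beta_e\colon N\otimes N^\vartriangleleft\to\End_\kk(M),\qquad
\beta_e(n\otimes\phi)(m)=\big(e(\phi\cdot m)\big)(n).
\]
The assignment $e\mapsto\beta_e$ is a chain map, and $\beta_{\id}=\rho\circ\ev$. By \eqref{eq:finite}, $\id_V$ is homotopic to a chain map $e=\sum_tw_t\otimes\lambda_t\in V\otimes\D V$. Then $\beta_e$ is homotopic to $\rho\circ\ev$, and
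\[
\beta_e(n\otimes\phi)=\sum_tw_t(n)\otimes\lambda_t(\phi\cdot-)\in M\otimes\D M.
\]
Applying the last arrow of \eqref{eq:serre} to $(\beta_e)_\natural(c_N)$ gives
\[
\ser{j,\ \theta_{\ch_N}\otimes M}
=\sum_t\sum\lambda_t\big(\phi\cdot jw_t(\bar pn)\big)
=\sum_t\lambda_t(j\circ w_t\circ\iota).
\]
This is the trace of the finite rank chain map $w\mapsto j\circ e(w)\circ\iota$ of $V$, which induces $j\circ-$ on cohomology.
\end{proof}

\subsection{Universal Auslander--Reiten triangle}

Recall from \cite{Hap} that an exact triangle $X\to Y\to Z\xrightarrow{w}\Sigma X$ is an \emph{Auslander--Reiten triangle} if $X$ and $Z$ are indecomposable, $w\ne0$, and $wu=0$ for every morphism $u$ to $Z$ that is not a retraction. The next theorem contains Theorem \ref{intro:AR}.

\begin{theorem}\label{thm:AR}
Let $v\in K_0(\perf A)\otimes_{\mathbb Z}\kk$, and let $M\in\perf A$ be indecomposable. If ${}^v\chi(M)\ne0$, then ${}^v\mathsf{AR}\lotimes_AM$ is an Auslander--Reiten triangle. If ${}^v\chi(M)=0$ and the endomorphism algebra of $M$ has residue algebra $\kk$, then this triangle splits.
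\end{theorem}

\begin{proof}
Put $s={}^v\theta\otimes M\colon TM\to M$. Up to sign, the connecting morphism of the triangle is $\Sigma s$. Idempotents split in $\perf A$, so the finite-dimensional endomorphism algebra of $M$ is local, and its non-invertible elements are nilpotent. Nilpotent operators have trace zero. Thus Proposition \ref{prop:trace} gives
\begin{equation}\label{eq:socle}
\ser{\id_M,s}={}^v\chi(M),\qquad\ser{j,s}=0\ \text{ for all non-invertible }j\colon M\to M.
\end{equation}
Under the hypotheses of the second assertion, $s$ pairs to zero with every endomorphism, so $s=0$.

Now let ${}^v\chi(M)\ne0$. Then $s\ne0$. By Lemma \ref{lem:inverse}, $T\otimes_A-$ is an autoequivalence of $\sfD(A)$, and hence of the subcategory $\perf A$ of compact objects. So $TM$ is indecomposable, and every non-retraction to $TM$ is, up to isomorphism, of the form $T\otimes h$ for a non-retraction $h\colon L\to M$. For every $j\colon M\to L$, the endomorphism $hj$ is non-invertible. By \eqref{eq:natural} and \eqref{eq:socle},
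\[
\ser{j,\,s\circ(T\otimes h)}=\ser{hj,s}=0.
\]
The pairing is perfect, so $s\circ(T\otimes h)=0$.
\end{proof}

\end{document}
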